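\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Nat{\mathbb N}
\newcommand\Pc{\mathsf P}
\newcommand\SN{\mathsf N}
\newcommand\SU{\mathsf U}
\newcommand\SW{\mathsf W}
\newcommand\cS{\mathcal S}
\newcommand\To{\Rightarrow}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\pPCF{\mathsf{pPCF}}
\newcommand\supp{\operatorname{supp}}
\newcommand\bas{\mathsf e}

\title{Universality and inequational full abstraction\\
for probabilistic coherence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic coherence spaces are an equationally fully abstract model of
probabilistic PCF, but few of their elements are definable and their order is
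not the observational one. We determine what must be added to the language to
close both gaps. We prove that every probabilistic coherence space is a retract
of the interpretation of the type $\iota\To\iota$. We deduce that one computable
constant of order three suffices to define all computable elements at all types,
and we prove that no set of constants of order two does. The model is
inequationally fully abstract for the extended language. For this weaker
property, order two is necessary and sufficient. Without new constants, the
observational preorder is not recursively enumerable, even on recursion-free
terms of order two.
\end{abstract}

\section*{Introduction}

A model can fit a programming language in three increasingly strong senses. Its
equality can be observational equivalence, its order can be the observational
preorder, and its computable elements can be exactly the denotations of
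programs. The last property is called \emph{universality}.
Plotkin~\cite{Plo77} proved that the Scott model of PCF has all three properties
once the language is given a parallel conditional and a second order existential
quantifier. Longley~\cite{Lon02} proved the corresponding theorem for the
sequentially realizable functionals, with one constant of order three, and
Paolini~\cite{Pao06} found an extension of PCF for which the stable model is
fully abstract.

For probabilistic PCF ($\pPCF$), Ehrhard, Pagani and Tasson~\cite{EPT18}
established the first property in the model of probabilistic coherence spaces
(PCSs) of~\cite{DE11}, where programs denote power series with non-negative
coefficients. They also showed that the other two fail. The series $u_0^2$ and
$u_0$ are incomparable, although the first is observationally below the second.
The series $4u_0u_1$ belongs to the model, and definable series do not even
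approximate it. The equational theorem has since been extended to
call-by-push-value~\cite{ET19}. Definability and inequational results have been
obtained for other models, based on games~\cite{CCPW18} or on
domains~\cite{Gou19}. To our knowledge, it has remained unknown whether PCSs are
the universal model of any finite extension of $\pPCF$.

There is a reason to doubt it. The shape of a PCS is a convex body, each level
of the type hierarchy produces new bodies, and the functions available at the
next level depend on their exact geometry. The factor $4$ above reflects the
shape of a triangle. One might therefore expect each type to need its own
primitives.

Our first theorem says that all of this geometry is present at first order:
\begin{quote}
\emph{Every PCS is a retract of the interpretation of $\iota\To\iota$}
(Theorem~\ref{th:retract}).
\end{quote}
The retraction is exact, with no loss of probability. This type thus plays for
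PCSs the role that $P\omega$ and $\mathbb T^\omega$ play in domain
theory~\cite{Sco76,Plo78}. It leads to our main result:
\begin{quote}
\emph{With one computable constant of order three, $\pPCF$ defines exactly the
computable elements of the model, at all types. No set of constants of order at
most two defines them all} (Theorems~\ref{th:univ} and~\ref{th:three}).
\end{quote}
Inequational full abstraction follows. The passage from a universal type to a
universal language is a known method, see~\cite{Lon03}. The new work lies in the
retraction and in the lower bound.

\paragraph{Contents.}
Section~\ref{sec:model} recalls the language and the model.
Section~\ref{sec:retract} constructs the retraction, and begins with an informal
account of the construction. Section~\ref{sec:def} proves universality and shows
that order three is needed. In Section~\ref{sec:ineq} we show that the least
order of constants giving inequational full abstraction is two. We end by
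proving that the preorder of $\pPCF$ itself is undecidable on a very small
fragment.

\section{Probabilistic PCF and its model}\label{sec:model}

The facts recalled in the next two subsections are from~\cite{DE11,EPT18}.

\subsection{Probabilistic coherence spaces}

For non-negative vectors indexed by a countable set, let
$\pair x{x'}=\sum_a x_ax'_a$. For a set $A$ of such vectors, let
$A^\perp=\{x'\geq0\mid\forall x\in A\ \pair x{x'}\leq1\}$. A \emph{PCS} $X$
consists of a countable web $|X|$ and a set $\Pc X=\Pc X^{\perp\perp}$ of
non-negative vectors indexed by $|X|$, on which each coordinate is bounded and
not identically zero. The set $\Pc X^\perp$ defines a PCS $X^\perp$. We put
$\|x\|=\sup\{\pair x{x'}\mid x'\in\Pc X^\perp\}$, so that $\Pc X$ is given by
$\|x\|\leq1$. It is downward closed, and closed under increasing limits and
expectations. We write $\bas_a$ for the basis vector at $a$.

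A \emph{morphism} $t:X\to Y$ is a family of non-negative coefficients
$t_{\mu,b}$, indexed by finite multisets $\mu$ over $|X|$ and by $b\in|Y|$, such
that the power series
\[
t(x)_b=\sum_\mu t_{\mu,b}\,x^\mu,\qquad x^\mu=\prod_a x_a^{\mu(a)},
\]
maps $\Pc X$ into $\Pc Y$. The function determines the coefficients. These
morphisms form a cartesian closed category with countable products, in which
$\Pc(X\To Y)$ is the set of morphisms from $X$ to $Y$. The order is
coefficientwise, and the categorical operations are monotone and continuous for
it. We say that $X$ is a \emph{retract} of $Y$ if there are morphisms
$e:X\to Y$ and $r:Y\to X$ with $r\circ e=\mathrm{id}$.

The terms of degree one of a morphism form a morphism, its \emph{linear part}.
If $g(0)=0$, the linear part of $f\circ g$ is the composite of the linear parts.
The \emph{monomials of} a series are the multisets at which it has a non-zero
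coefficient.

The PCS $\SN$ has web $\Nat$, and $\Pc\SN$ is the set of sub-probability
distributions. We write $\overline n$ for $\bas_n\in\Pc\SN$, and we set
$\SU=\SN\To\SN$ and $\SW=\SU\To\SN$.

\subsection{The language and its extensions}

Types are built from $\iota$ by $\To$, and $\sem\iota=\SN$. The order of $\iota$
is $0$, and that of $\sigma\To\tau$ is the maximum of
$\operatorname{ord}\sigma+1$ and $\operatorname{ord}\tau$. The language $\pPCF$
is the simply typed $\lambda$-calculus with numerals $\underline n$, a
successor, fix-points, a coin $\mathsf{coin}(p)$ for each rational $p\in[0,1]$,
and a conditional $\mathsf{if}(M,P,z\cdot R)$. Fix-points denote least
fix-points, and the coin denotes $p\overline0+(1-p)\overline1$. The conditional
denotes
\[
\sem M_0\,\sem P+\sum_n\sem M_{n+1}\,\sem{\lambda z\,R}(\overline n).
\]
The looping term $\Omega$ denotes $0$. We write $P;Q$ for
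$\mathsf{if}(P,Q,z\cdot\Omega)$, which denotes $\sem P_0\sem Q$. By the Adequacy
Theorem of~\cite{EPT18}, a closed term $M$ of type $\iota$ reduces to
$\underline n$ with probability $\sem M_n$.

An \emph{extension} of $\pPCF$ is given by a set of typed constants, each with a
denotation. In an extension, we take $\sem M$ as the definition of the output
distribution of a closed term $M$ of type $\iota$. For closed terms of type
$\sigma$, we write $M\lesssim M'$ if $\sem{CM}_0\leq\sem{CM'}_0$ for every
closed $C:\sigma\To\iota$ of the extension. The model is \emph{inequationally
fully abstract} if $M\lesssim M'$ is equivalent to $\sem M\leq\sem{M'}$. The
implication from right to left always holds, by monotonicity.

\subsection{Computable elements}

Call a PCS $X$ \emph{effective} if its web is a decidable subset of $\Nat$ and
if, from a finite $J\subseteq|X|$, one can compute a first order formula over
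the ordered field of reals defining the elements of $\Pc X$ supported in $J$.
Sentences built from these formulas are decidable, by Tarski's theorem.

The PCS $\SN$ is effective. If $X$ and $Y$ are effective then so is $X\To Y$,
up to a coding of its web. Indeed a finitely supported $t$ reads finitely many
coordinates and writes finitely many, so that
$\forall x\in\Pc X\ t(x)\in\Pc Y$ is a first order condition. Hence all types
denote effective PCSs.

An element $x$ of an effective PCS is \emph{computable} if the set of pairs
$(a,q)$ with $q$ rational and $q<x_a$ is recursively enumerable. The
coefficients of a term are obtained from those of its subterms by finite
products, effective countable sums and increasing limits. So, if the constants
are computable, every term has a computable denotation, uniformly in the term.

In particular the programs of such an extension can be run by a probabilistic
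Turing machine. It enumerates rational increments of the numbers $\sem M_n$,
lays them out as consecutive intervals of $[0,1]$, and returns the label of the
interval containing a uniform random real.

\section{A universal type}\label{sec:retract}

\subsection{Intuition}

We store a vector $x\in\Pc X$ in the coefficients of a quadratic form
$R_x(u)$. Reading these coefficients back does not give a retraction, since an
arbitrary element of $\Pc\SU$ may store a vector outside $\Pc X$. So we send $x$
to $R_x+h$, where the fixed series $h$ fills the room left below $1$. Any series
which is bounded by $1$ and contains $h$ will then store a vector of $\Pc X$.
Each linear constraint on $\Pc X$ is imposed by a part of $h$ that we call a
\emph{wall}.

The retraction must check that its argument contains the walls, and it may use
only non-negative coefficients. A monomial can perform such a check if it has a
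sharp maximum at the expected values. This requires that the coefficients being
checked cannot be raised without lowering others. We arrange this by adding
further terms to $h$, called \emph{locks}. A lock acts at a point $u$ where the
monomial to be checked is non-zero and all the $R_x$ vanish. Walls must be built
from monomials for which such a point exists.

Walls and locks are only approximate. The retraction is an infinite sum of
increasingly precise tests, and the errors of each test are absorbed by the
weight reserved for the later ones.

\subsection{Walls and locks}

Fix a PCS $X$ with $|X|\subseteq\Nat$. Let $\cS$ be the set of power series
$y(u)=\sum_\mu y_\mu u^\mu$ with non-negative coefficients that are bounded by
$1$ on $\Pc\SN$. The maps $y\mapsto y\cdot\overline0$ and $f\mapsto f(\cdot)_0$
exhibit $\cS$ as a retract of $\SU$, so we work with $\cS$.

Choose rationals $\lambda_a>0$ with $\lambda_ax_a\leq2^{-a}$ for all
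$x\in\Pc X$. For $x\in\Pc X$ and $y\in\cS$, set
\[
R_x(u)=\sum_{a\in|X|}\lambda_ax_a\,u_{3a}u_{3a+1},
\qquad
\xi(y)_a=y_{[3a,3a+1]}/\lambda_a .
\]
Then $R_x\leq1/4$ on $\Pc\SN$, and $\xi(y)_a\leq4/\lambda_a$. The indices $3i+2$
are called \emph{spare}. A multiset is \emph{clean} if it contains no pair
$3a,3a+1$.

A \emph{scaffold} is a polynomial $h$ with non-negative rational coefficients,
whose monomials are clean and of degree at least $3$, and such that
\begin{equation}\label{eq:margin}
\sup\{R_x(u)+h(u)\mid x\in\Pc X,\ u\in\Pc\SN\}<1 .
\end{equation}
For instance $0$ is a scaffold. A scaffold $h'$ \emph{extends} $h$ if
$h'_\mu=h_\mu$ for every monomial $\mu$ of $h$. A series $y$ is
\emph{$\delta$-close} to $h$ if $|y_\mu-h_\mu|\leq\delta$ for every monomial
$\mu$ of $h$. Closeness to an extension of $h$ implies closeness to $h$.

A \emph{test on $h$} is a function $G(y)$ which is a positive rational multiple
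of a finite product of coefficients $y_\mu$, each $\mu$ being a monomial of $h$,
and which satisfies $G(h)=1$. It is also a test on every extension of $h$.

\begin{lemma}[Peaks]\label{lem:peak}
Let $p$ be a finitely supported rational probability distribution on a countable
set, and let $0<\delta<1$. There is an $n\geq3$ such that all the $np_i$ are
integers and the monomial
\[
m(u)=\prod_{i\in\supp p}(u_i/p_i)^{np_i}
\]
has the following properties on sub-probability distributions: $m\leq1$,
$m(p)=1$, and $m(u)>\delta$ implies $\sum_i|u_i-p_i|<\delta$.
\end{lemma}
\begin{proof}
By the weighted inequality of arithmetic and geometric means,
$g(u)=\prod_i(u_i/p_i)^{p_i}$ is at most $1$, with equality only at $p$. The
sub-probability distributions on $\supp p$ form a compact set. So there is
$\kappa<1$ such that $g(u)>\kappa$ implies
$\sum_{i\in\supp p}|u_i-p_i|<\delta/2$. The mass of $u$ outside $\supp p$ is
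then less than $\delta/2$. Take a common denominator $n\geq3$ with
$\kappa^n\leq\delta$.
\end{proof}
We call $m$ a \emph{$\delta$-peak at $p$}.

\begin{lemma}[Walls]\label{lem:wall}
Let $h$ be a scaffold, let $c\in\Pc X^\perp$ be finitely supported, and let
$\varepsilon>0$ be rational. There are a scaffold $h'$ extending $h$ and a
$\delta>0$ such that $\pair c{\xi(y)}\leq1+4\varepsilon$ for every $y\in\cS$
which is $\delta$-close to $h'$.
\end{lemma}
\begin{proof}
Let $B=\supp c$ and $d=\#B+1$. Choose a small rational $\tau>0$, and then
rationals $t_a\in[0,1/d]$ for $a\in B$, such that
\begin{equation}\label{eq:ta}
\tau c_a\leq\lambda_at_a^2/4\leq(1+\varepsilon)\tau c_a .
\end{equation}
Let $t_*=1-\sum_{a\in B}t_a>0$, and let $z,w$ be distinct spare indices not
occurring in $h$. Define
\[
V_*(u)=\frac{u_z}{d\,t_*},\qquad
V_a(u)=u_{3a}+u_{3a+1}+\Big(\frac1d-t_a\Big)\frac{u_z}{t_*},\qquad
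Q=d^d\,V_*\prod_{a\in B}V_a .
\]
The polynomial $Q$ is homogeneous of degree $d$, with non-negative coefficients
and clean monomials. The $d$ linear forms add up to
$u_z+\sum_{a\in B}(u_{3a}+u_{3a+1})$, so $Q\leq1$ on $\Pc\SN$. We have $Q(p)=1$
at the distribution $p$ given by $p_z=t_*$ and $p_{3a}=p_{3a+1}=t_a/2$.

Let $v\in\Pc\SN$. As $Q(v)$ tends to $1$, all $d$ forms tend to $1/d$. Hence
$v_z$ tends to $t_*$, each $v_{3a}+v_{3a+1}$ tends to $t_a$, and the remaining
mass of $v$ tends to $0$. Now $v_{3a}v_{3a+1}\leq(v_{3a}+v_{3a+1})^2/4$, and for
$x\in\Pc X$ we have $\lambda_ax_a\leq1$ and $\pair cx\leq1$. By~\eqref{eq:ta}
there is therefore a $\kappa<1$ such that
\begin{equation}\label{eq:kappa}
Q(v)>\kappa\quad\text{implies}\quad
R_x(v)\leq(1+2\varepsilon)\tau\ \text{ for all }x\in\Pc X .
\end{equation}
Let $\theta=(1+3\varepsilon)\tau$ and choose $\rho>1$ with
$\rho^2(1+2\varepsilon)\tau<\theta$. Increasing $\kappa$, we may assume that
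$(\rho\exp(1-\rho))^d<\kappa<1$.

For a large integer $n$, put $s_n=d/(n+d)$ and
\[
\psi_n(s)=\frac{s^d(1-s)^n}{s_n^d(1-s_n)^n},\qquad
H(u)=\frac{Q(u)\,u_w^n}{s_n^d(1-s_n)^n},\qquad
h'=h+(1-\theta s_n^2)H .
\]
The function $\psi_n$ has its maximum $1$ at $s_n$ and decreases on $[s_n,1]$.
The numbers $\psi_n(\rho s_n)$ converge to $(\rho\exp(1-\rho))^d$, so they are
eventually below $\kappa$. The monomials of $H$ are clean and contain $w$. To
see that $h'$ is a scaffold extending $h$ for large $n$, it remains to
check~\eqref{eq:margin}.

Write $u\in\Pc\SN$ as $(1-s)\overline w+sv$, with $v\in\Pc\SN$ and $v_w=0$. Then
\[
R_x(u)=s^2R_x(v),\qquad h(u)\leq s^3h(v),\qquad H(u)=\psi_n(s)Q(v).
\]
There are three cases.
\begin{itemize}
\item Suppose that $s\leq\rho s_n$ and $Q(v)>\kappa$. By~\eqref{eq:kappa},
\[
R_x(u)+h'(u)\leq
1-\big(\theta-\rho^2(1+2\varepsilon)\tau\big)s_n^2+\rho^3s_n^3,
\]
which is less than $1$ for large $n$.
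\item Suppose that the first case fails and that $s^2\leq(1-\kappa)/2$. Then
$H(u)\leq\kappa$ and $R_x(u)+h(u)\leq s^2$. The total is at most $(1+\kappa)/2$.
\item Suppose that $s^2>(1-\kappa)/2$. On this region $H$ tends to $0$ uniformly
as $n$ grows, and we use~\eqref{eq:margin} for $h$.
\end{itemize}
None of these bounds depends on $x$ or $u$. We fix an $n$ for which $h'$ is a
scaffold.

Let $y\in\cS$ be $\delta$-close to $h'$, and let $N$ be the number of monomials
of $H$. At $u=(1-s_n)\overline w+s_np$ we have $H(u)=1$. Keeping in $y(u)$ only
the monomials of $H$ and the pairs $[3a,3a+1]$, and using~\eqref{eq:ta}, we get
\[
1\geq y(u)\geq1-\theta s_n^2-N\delta+s_n^2\,\tau\pair c{\xi(y)} .
\]
So $\delta=\varepsilon\tau s_n^2/N$ is suitable.
\end{proof}

\begin{lemma}[Locks]\label{lem:lock}
Let $h$ be a scaffold and $0<\delta<1$. There are a scaffold $h'$ extending $h$
and a test $G$ on $h'$ such that $G\leq1+\delta$ on $\cS$, and such that every
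$y\in\cS$ with $G(y)>\delta$ is $\delta$-close to $h$.
\end{lemma}
\begin{proof}
It suffices to obtain the conclusion $|y_{\mu_0}-h_{\mu_0}|\leq\delta$ for one
given monomial $\mu_0$ of $h$. Indeed, suppose that $h$ has $N$ monomials. We
treat them in turn, with a parameter $\delta'\leq\delta/(1+\delta)$ such that
$(1+\delta')^N\leq1+\delta$, and multiply the resulting tests. If the product
exceeds $\delta$, each factor exceeds $\delta'$.

Let $w$ be a spare index not occurring in $h$, and let $p$ be the uniform
distribution on $\supp\mu_0\cup\{w\}$. Since $\mu_0$ is clean, $R_x(p)=0$ for
all $x$. Define a rational probability distribution $q$, on the monomials of $h$
and one further point $*$, by
\[
q_\mu=h_\mu p^\mu,\qquad q_*=1-h(p)>0 .
\]
Let $g$ be a $(\delta p^{\mu_0}/2)$-peak at $q$. For a rational
$\gamma\in(0,q_*)$, let $q'$ be $q$ with $q_*$ replaced by $\gamma$. Choose
$\gamma$ so close to $q_*$ that $g(q')\geq1/(1+\delta)$.

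Let $m(u)=u^\nu/p^\nu$ be an $\eta$-peak at $p$, and set $h'=h+\gamma m$. The
multiset $\nu$ is clean and contains $w$. The functions $R_x+h$ are Lipschitz on
$\Pc\SN$ for the $\ell^1$ distance, with a constant $C$ independent of $x$. So
if $m(u)>\eta$ then
\[
R_x(u)+h'(u)\leq h(p)+C\eta+\gamma=1-(q_*-\gamma)+C\eta .
\]
If $m(u)\leq\eta$ then $R_x(u)+h'(u)\leq R_x(u)+h(u)+\eta$. Hence $h'$ is a
scaffold extending $h$ when $\eta$ is small enough.

For $y\in\cS$, let $q(y)_\mu=y_\mu p^\mu$ and $q(y)_*=y_\nu p^\nu$. This is a
sub-probability distribution because $y(p)\leq1$, and $q(h')=q'$. Thus
$G(y)=g(q(y))/g(q')$ is a test on $h'$, bounded by $1+\delta$ on $\cS$. If
$G(y)>\delta$ then $g(q(y))>\delta/2$. By the choice of $g$, this gives
$|y_{\mu_0}-h_{\mu_0}|\,p^{\mu_0}<\delta p^{\mu_0}$.
\end{proof}

\subsection{Construction of the retraction}

Let $\xi^k(y)$ be the restriction of $\xi(y)$ to the coordinates $a<k$.

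\begin{lemma}\label{lem:stage}
Let $k\geq1$ and let $G_1,\dots,G_{k-1}$ be tests on a scaffold $h$. There are a
scaffold $h'$ extending $h$ and a test $G_k$ on $h'$ such that every $y\in\cS$
satisfies at least one of the following conditions:
\begin{align}
G_k(y)\,\|\xi^k(y)\|&\leq4^{-k},\label{eq:small}\\
G_j(y)\,\|\xi^k(y)\|&\leq1+2^{-k}\quad\text{for all }j\leq k.\label{eq:good}
\end{align}
\end{lemma}
\begin{proof}
Choose a rational $\varepsilon>0$ with $(1+5\varepsilon)^2\leq1+2^{-k}$. The
vectors $\xi^k(y)$ form a bounded set of finite dimension, and so do the
elements of $\Pc X^\perp$ supported below $k$. There is thus a finite set $C$ of
such elements with
$\|\xi^k(y)\|\leq\max_{c\in C}\pair c{\xi(y)}+\varepsilon$ for all $y\in\cS$.

Apply Lemma~\ref{lem:wall} to each $c\in C$ in turn. We get a scaffold $h''$ and
a $\delta>0$ such that $\|\xi^k(y)\|\leq1+5\varepsilon$ whenever $y\in\cS$ is
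$\delta$-close to $h''$. For $j<k$, the test $G_j$ is continuous and equals $1$
at $h''$. Decreasing $\delta$, we may therefore assume that
$G_j(y)\leq1+5\varepsilon$ for these $y$ and $j$. We may also assume that
$\delta\leq5\varepsilon$, and that $\delta\|\xi^k(y)\|\leq4^{-k}$ for all
$y\in\cS$.

Lemma~\ref{lem:lock}, applied to $h''$ and $\delta$, provides $h'$ and $G_k$. If
$G_k(y)\leq\delta$ then~\eqref{eq:small} holds. Otherwise~\eqref{eq:good} holds.
\end{proof}

\paragraph{Main statements.}

\begin{theorem}[Retraction]\label{th:retract}
Every PCS $X$ is a retract of $\sem{\iota\To\iota}$. If $X$ is effective, the
two morphisms can be chosen computable.
\end{theorem}
\begin{proof}
Starting from $h_0=0$, Lemma~\ref{lem:stage} gives successive extensions $h_k$
and tests $G_k$. Let $h_\infty=\sup_kh_k$, and define
\[
e(x)=R_x+h_\infty,\qquad
r(y)_a=\xi(y)_a\sum_{k>a}2^{a-k}G_k(y).
\]
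Both are power series with non-negative coefficients, and $e(x)\in\cS$
by~\eqref{eq:margin}. The series $R_x$ and $h_\infty$ have no monomial in
common. Hence $\xi(e(x))=x$ and $G_k(e(x))=1$, so that $r(e(x))=x$.

We must show that $\|r(y)\|\leq1$ for $y\in\cS$. It is enough to bound the sum
of the terms with $k\leq L$, for each $L$. Let $K$ be the largest $k\leq L$ for
which~\eqref{eq:small} fails, or $0$ if there is none. If $K>0$, the terms with
$k\leq K$ add up to a vector below
\[
(1-2^{-K})\,\max_{j\leq K}G_j(y)\ \xi^K(y).
\]
By~\eqref{eq:good} its norm is at most $(1-2^{-K})(1+2^{-K})=1-4^{-K}$. This
bound also holds for $K=0$. A term with $K<k\leq L$ is below $G_k(y)\xi^k(y)$,
so its norm is at most $4^{-k}$. Since $\sum_{k>K}4^{-k}<4^{-K}$, the total is
at most $1$.

Suppose now that $X$ is effective. The $\lambda_a$ can be computed. The
conclusion of Lemma~\ref{lem:stage} concerns finitely many coefficients of $y$,
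and the others can be set to $0$, so it is decidable.
Condition~\eqref{eq:margin} is semi-decidable. Indeed the indices $a\geq l$
contribute at most $2^{-l}$ to $R_x$. So~\eqref{eq:margin} holds if and only if,
for some $l$, we have $R_x+h\leq1-2^{1-l}$ on $\Pc\SN$ for all $x\in\Pc X$
supported below $l$. We can therefore find each pair $(h_k,G_k)$ by exhaustive
search, and $e$ and $r$ are then computable.
\end{proof}

Since $\SN$ is a retract of every type, the theorem holds with any function type
in place of $\iota\To\iota$. One order higher, the retraction can be made
linear. This is an isometric analogue, for PCSs, of Pe{\l}czy\'nski's universal
space with an unconditional basis~\cite{Pel69}.

\begin{corollary}
Every PCS is a retract of $\sem{(\iota\To\iota)\To\iota}$ by linear morphisms.
\end{corollary}
\begin{proof}
Let $(e,r)$ exhibit $X^\perp$ as a retract of $\SU$. Send $x\in\Pc X$ to the
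function $f\mapsto\pair x{r(f)}\,\overline0$. Send $F\in\Pc\SW$ to the linear
part of $x'\mapsto F(e(x'))_0$, which belongs to $\Pc X^{\perp\perp}=\Pc X$.
Both maps are linear and their composite is the identity.
\end{proof}

\section{Universality}\label{sec:def}

\subsection{A universal constant}

Write $\upsilon$ for the type $\iota\To\iota$. By Theorem~\ref{th:retract} there
are computable morphisms
\[
\mathsf{fold}:(\SU\To\SU)\to\SU,\qquad
\mathsf{unfold}:\SU\to(\SU\To\SU),\qquad
\mathsf{unfold}\circ\mathsf{fold}=\mathrm{id}.
\]

We need one more morphism, which builds an element of $\Pc\SU$ from a list of
its finite parts. Let $(d_n)$ be an effective enumeration of the finitely
supported non-negative rational vectors on $|\SU|$. Call a sequence
$(s_0,\dots,s_k)$ \emph{admissible} if $d_{s_0}+\dots+d_{s_k}\in\Pc\SU$. This
property is decidable and is inherited by prefixes. For $f\in\Pc\SU$, let
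\[
\mathsf{sum}(f)=\sum_{(s_0,\dots,s_k)\text{ admissible}}
\Big(\prod_{i\leq k}f(\overline i)_{s_i}\Big)\,d_{s_k}.
\]
This is a computable power series in $f$. To see that its value lies in
$\Pc\SU$, draw independent numbers $s_i$ with laws $f(\overline i)$, the missing
mass meaning that $s_i$ is undefined. Add up the $d_{s_i}$ as long as the
sequence is defined and admissible. The result lies in $\Pc\SU$, and its
expectation is $\mathsf{sum}(f)$.

Let $\mathsf H$ be the constant of type
$\iota\To(\upsilon\To\upsilon)\To\upsilon\To\upsilon\To\upsilon$ with
\[
\sem{\mathsf H}(u)(F)(f)(g)=
u_0\,\mathsf{fold}(F)+u_1\,\mathsf{unfold}(f)(g)+u_2\,\mathsf{sum}(f).
\]
It is computable, it has order three, and it defines the three morphisms.

\begin{theorem}[Universality]\label{th:univ}
For every type $\sigma$, an element of $\Pc\sem\sigma$ is the denotation of a
closed term of $\pPCF+\mathsf H$ if and only if it is computable.
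\end{theorem}
\begin{proof}
We saw in Section~\ref{sec:model} that denotations are computable. For the
converse, define closed terms $I_\sigma:\sigma\To\upsilon$ and
$O_\sigma:\upsilon\To\sigma$ by
\begin{align*}
I_\iota&=\lambda x\,\lambda z\,x, &
I_{\sigma\To\tau}&=\lambda F\ \mathsf{fold}\,
  \big(\lambda f\ I_\tau(F(O_\sigma f))\big),\\
O_\iota&=\lambda f\ f\,\underline0, &
O_{\sigma\To\tau}&=\lambda f\,\lambda x\
  O_\tau\big(\mathsf{unfold}\,f\,(I_\sigma x)\big).
\end{align*}
By induction, $\sem{O_\sigma}\circ\sem{I_\sigma}$ is the identity.

Let $t\in\Pc\sem\sigma$ be computable. Then $\sem{I_\sigma}(t)$ is computable,
so it equals $\sum_id_{\alpha(i)}$ for some total recursive $\alpha$. As PCF
defines all recursive functions, there is a closed term $A$ with
$\sem A(\overline i)=\overline{\alpha(i)}$ for all $i$. Every prefix of $\alpha$
is admissible, and therefore $\mathsf{sum}(\sem A)=\sem{I_\sigma}(t)$. The term
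$O_\sigma(\mathsf{sum}\,A)$ denotes $t$.
\end{proof}

The same proof shows that every element of the model, computable or not, is
definable from $\mathsf H$ and one deterministic oracle $\alpha:\Nat\to\Nat$.

\subsection{Second order constants are not enough}

With constants of order two, a program can inspect a functional $F\in\Pc\SW$
only by turning it into functions of finitely many ground arguments. We show
that no morphism can rebuild $F$ from these. The reason is that finitely many
distributions cannot carry infinitely many bits in such a way that each can be
read with certainty without revealing any other. The next lemma is the heart of
this claim. For a series on $(\Pc\SN)^k$, a monomial is a tuple
$m=(m^1,\dots,m^k)$ of multisets, and we compare supports componentwise.

\begin{lemma}\label{lem:wqo}
Let $(P_n)_{n\in\Nat}$ be power series with non-negative coefficients, bounded
by $1$ on $(\Pc\SN)^k$ and all equal to $1$ at a point $u$. There are $n\neq n'$,
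a monomial $m$ of $P_n$ and a monomial $m'$ of $P_{n'}$ such that $u^{m'}>0$ and
$\supp m\subseteq\supp m'$.
\end{lemma}
\begin{proof}
Let $S_l$ be the support of the $l$th component $u^l$ of $u$, and let $M_l$ be
the discrete set of finite multisets over $S_l$. The formula
$\nu_n(m)=(P_n)_m\,u^m$ defines a probability distribution on $\prod_lM_l$. Add
a point $\infty$ to each $M_l$, whose neighborhoods are the cofinite sets
containing it. The product becomes a countable compact metrizable space. Passing
to a subsequence, we may assume that the $\nu_n$ converge weakly. The limit has
an atom $A$, of mass $c>0$.

Let $\Lambda=\{l\mid A^l=\infty\}$. Given finite sets $\Phi_l\subseteq M_l$, the
set
\[
O_\Phi=\{m\mid m^l=A^l\text{ for }l\notin\Lambda,\
m^l\notin\Phi_l\text{ for }l\in\Lambda\}
\]
is an open neighborhood of $A$. So $\nu_n(O_\Phi)>c/2$ for large $n$. In
particular we can fix $n$ and $m$ with $\nu_n(m)>0$ and $m^l=A^l$ for
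$l\notin\Lambda$.

Let $l\in\Lambda$ and $j\in\supp m^l$. Since $u^l_j>0$, there are factors
$\rho_i>1$, for $i\in S_l\setminus\{j\}$, such that
$\sum_{i\neq j}\rho_iu^l_i\leq1$ and only finitely many $\rho_i$ lie below any
given bound. Let $v$ be $u$ with $u^l_j$ replaced by $0$ and each other $u^l_i$
by $\rho_iu^l_i$. For every $n'$,
\[
\sum_{m'\,:\ j\notin\supp m'^l}\nu_{n'}(m')\,\rho^{m'^l}=P_{n'}(v)\leq1 .
\]
Given $T>0$, only finitely many multisets $\mu$ over $S_l\setminus\{j\}$ satisfy
$\rho^\mu\leq T$. If $\Phi_l$ contains them all, the set of $m'\in O_\Phi$ with
$j\notin\supp m'^l$ has $\nu_{n'}$-measure at most $1/T$.

There are finitely many pairs $(l,j)$, say $N$. Take $T>2N/c$, and take $\Phi$
suitable for all of them. For a large $n'>n$, there remains an $m'\in O_\Phi$
with $\nu_{n'}(m')>0$ and $\supp m^l\subseteq\supp m'^l$ for all $l\in\Lambda$.
For the other $l$ we have $m'^l=m^l$.
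\end{proof}

\begin{theorem}\label{th:three}
There is a computable element of type
$((\iota\To\iota)\To\iota)\To\iota\To\iota$ which is not definable in any
extension of $\pPCF$ by constants of order at most two.
\end{theorem}
\begin{proof}
Let $(e,r)$ be computable morphisms exhibiting $\SW$ as a retract of $\SU$.
Assume that $e=\sem E$ for a closed term $E$ of such an extension.

\emph{Step 1: a linear factorization.}
After $\eta$-expansion, the conditional is a constant of type
$\iota\To\iota\To(\iota\To\iota)\To\iota$. So $E$ is a $\lambda$-term with
fix-points over constants of order at most two. Consider the $\eta$-long B\"ohm
tree of $E\,F\,x$, where $F$ and $x$ are variables. It is the limit of the long
normal forms obtained by replacing the fix-points with their finite iterates on
$\Omega$. By continuity it has the same denotation as $E\,F\,x$. The arguments
of $F$ and of the constants have order at most one, so every bound variable of
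this tree has type $\iota$.

Let $i$ range over the outermost occurrences of $F$. The subtree at $i$ has the
form $F\,T_i$ and lies in the scope of finitely many ground variables
$\vec x_i$, say $k_i$. Replace it by $g_i\,\vec x_i$, with a new variable $g_i$.
After abstraction of $x$, the resulting tree denotes a morphism
\[
K:Z\to\SU,\qquad\text{where } Z=\prod_i(\SN^{k_i}\To\SN).
\]
We have $e=K\circ\vartheta$, where $\vartheta(F)_i(u)=F(\sem{T_i}(F,u))$. Now
$\vartheta(0)=0$, and the linear part of $\vartheta$ is
$F\mapsto(F\circ t_i)_i$, with $t_i=\sem{T_i}(0,\cdot):\SN^{k_i}\to\SU$. Let
$L:Z\to\SW$ be the linear part of $r\circ K$. Taking linear parts in
$r\circ K\circ\vartheta=\mathrm{id}$ gives
\begin{equation}\label{eq:linear}
L\big((F\circ t_i)_i\big)=F\qquad\text{for all }F\in\Pc\SW .
\end{equation}

\emph{Step 2: encoding bits.}
Let $\Delta$ be the disjoint union of the spaces $(\Pc\SN)^{k_i}$. Each of these
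is compact in the product topology. A monomial on one of them is regarded as a
continuous function on $\Delta$, vanishing on the others. For $n\in\Nat$ and
$b\in\{0,1\}$, let $P_{n,b}$ be the series on $\Delta$ whose $i$th component is
$u\mapsto t_i(u)_{[n],b}$. Evaluating $t_i(u)$ at $\overline n$ shows that
\begin{equation}\label{eq:excl}
P_{n,0}+P_{n,1}\leq1 .
\end{equation}
Let $a(n,b)\in|\SW|$ be the point whose basis vector is the functional
$f\mapsto f_{[n],b}\,\overline0$. For a monomial $m$ on $\Delta$, let
$\varphi_{n,b}(m)$ be the entry of the matrix $L$ from $(m,0)$ to $a(n,b)$.
Applying~\eqref{eq:linear} to $\bas_{a(n,b)}$ gives
$\pair{\varphi_{n,b}}{P_{n,b}}=1$, where a series is identified with its vector
of coefficients.

Let $\beta\in\{0,1\}^\Nat$. Every $F\in\Pc\SW$ satisfies
$\sum_nF_{a(n,\beta_n)}\leq1$, as one sees by applying $F$ to
$u\mapsto\sum_nu_n\overline{\beta_n}$. Hence
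$\varphi=\sum_n\varphi_{n,\beta_n}$ satisfies $\pair\varphi P\leq1$ for every
series $P$ with non-negative coefficients bounded by $1$ on $\Delta$. It follows
that there is a measure $\pi_\beta$ on $\Delta$, of mass at most $1$, such that
\begin{equation}\label{eq:moments}
\varphi(m)\leq\int u^m\,d\pi_\beta(u)\qquad\text{for all }m .
\end{equation}
Indeed the norms of the components of $\varphi$ add up to at most $1$, so after
rescaling it suffices to treat one component. On it, the non-negative vectors
dominated by the moments of a measure of mass at most $1$ form a compact, convex
and downward closed set. If $\varphi$ were outside this set, the Hahn--Banach
theorem would separate them by a finitely supported linear form. By downward
closure, we could replace its negative coefficients with $0$. After scaling,
this would be a polynomial $P\leq1$ with non-negative coefficients and
$\pair\varphi P>1$, which is impossible.

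By~\eqref{eq:moments},
\[
1=\pair{\varphi_{n,\beta_n}}{P_{n,\beta_n}}
\leq\int P_{n,\beta_n}\,d\pi_\beta\leq1 .
\]
Equality throughout has two consequences:
\begin{enumerate}
\item[(a)] $\pi_\beta$ has mass $1$, and $P_{n,\beta_n}=1$ almost everywhere
for $\pi_\beta$;
\item[(b)] $\int u^m\,d\pi_\beta(u)=\varphi_{n,\beta_n}(m)$ for each monomial
$m$ of $P_{n,\beta_n}$.
\end{enumerate}

\emph{Step 3: a contradiction.}
Let $\beta$ be the zero sequence. There are countably many monomials, and those
with integral $0$ vanish almost everywhere. So by~(a) there is a point $u$ at
which all the $P_{n,0}$ equal $1$, and such that every monomial which is
positive at $u$ has a positive integral for $\pi_\beta$. Take $n,n',m,m'$ as in
Lemma~\ref{lem:wqo}, and let $\beta'$ be $\beta$ with its $n$th bit changed to
$1$.

By~(b) for $n'$, the monomial $m'$ has the same positive integral for
$\pi_{\beta'}$ as for $\pi_\beta$. Thus $\{v\mid v^{m'}>0\}$ has positive
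$\pi_{\beta'}$-measure. On this set $v^m>0$, so $P_{n,0}(v)>0$, and
$P_{n,1}(v)<1$ by~\eqref{eq:excl}. This contradicts~(a) for $\beta'$.
\end{proof}

\section{Inequational full abstraction}\label{sec:ineq}

\subsection{The least order of constants}

\begin{lemma}\label{lem:pointwise}
Consider an extension of $\pPCF$ by constants of order at most one, and two
closed terms $M,M'$ of type $\sigma_1\To\cdots\To\sigma_k\To\iota$. If
$\sem M(\vec x)\leq\sem{M'}(\vec x)$ for all $x_i\in\Pc\sem{\sigma_i}$, then
$M\lesssim M'$.
\end{lemma}
\begin{proof}
Let $\sqsubseteq$ be the logical relation which is $\leq$ at type $\iota$. At
each type it relates $0$ to $0$. It is preserved by increasing limits, and by
sub-convex combinations whose weights on the left are at most those on the
right. It relates each element of order at most one to itself, since morphisms
are monotone. By induction on terms, it therefore relates the denotation of each
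closed term to itself.

If $\vec x\sqsubseteq\vec x'$ then
$\sem M(\vec x)\leq\sem{M'}(\vec x)\leq\sem{M'}(\vec x')$. So
$\sem M\sqsubseteq\sem{M'}$, and $\sem{CM}\leq\sem{CM'}$ for every $C$.
\end{proof}

Let $\mathsf{lin}:(\iota\To\iota)\To\iota$ be the constant denoting
$f\mapsto f_{[0],0}\,\overline0$. Item~(2) below uses it to simplify the testing
terms of~\cite{EPT18}, in the manner of the resource calculus with
tests~\cite{BCEM12}.

\begin{theorem}[Inequational Full Abstraction]\label{th:ineq}
The PCS model is inequationally fully abstract
\begin{enumerate}
\item[(1)] for $\pPCF+\mathsf H$,
\item[(2)] for $\pPCF+\mathsf{lin}$,
\item[(3)] for no extension of $\pPCF$ by constants of order at most one.
\end{enumerate}
\end{theorem}
\begin{proof}
For~(1) and~(2) it suffices to find, for each $a\in|\sem\sigma|$, a term $a^-$
denoting a positive multiple of $x\mapsto x_a\overline0$. A small rational
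multiple of this map is a computable morphism, so~(1) follows from
Theorem~\ref{th:univ}.

For~(2) we define $a^-$ by induction on $\sigma$, together with a term $a^+$
denoting a positive multiple of $\bas_a$. At type $\iota$ these are a test for
equality with $a$ and the numeral $\underline a$. For $a=([b_1,\dots,b_k],c)$,
let
\begin{align*}
a^+&=\lambda x\ (b_1^-x);\dots;(b_k^-x);c^+,\\
a^-&=\lambda f\ \mathsf{lin}\big(\lambda z_1\cdots
     \mathsf{lin}(\lambda z_k\ c^-(f\,S))\cdots\big).
\end{align*}
Here $S$ chooses uniformly among the terms $z_i;b_i^+$, and $S=\Omega$ if $k=0$.
It denotes $\sum_i\kappa_i(z_i)_0\,\bas_{b_i}$ for some $\kappa_i>0$. The nested
uses of $\mathsf{lin}$ extract the coefficient of $\prod_i(z_i)_0$, which is a
positive multiple of $f_a$.

For~(3), the terms $\lambda x\ x;x;\underline0$ and $\lambda x\ x;\underline0$
of~\cite{EPT18} have incomparable denotations, and the first is below the second
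by Lemma~\ref{lem:pointwise}.
\end{proof}

\subsection{Undecidability of the original preorder}

One could instead keep $\pPCF$ and look for an effective description of its
preorder. There is none, even for recursion-free terms of order two which only
ever test for $0$ and return $0$. In the deterministic language, the analogous
fragment with a single ground value is decidable at all orders~\cite{Loa98}. Our
reduction is inspired by those of Hatami and Norine~\cite{HN11} for graph
densities and of Kobayashi, Dal Lago and Grellois~\cite{KDG19} for recursive
probabilistic programs.

\begin{theorem}
The preorder $\lesssim$ of $\pPCF$ is not recursively enumerable on closed terms
of order two in which fix-points occur only in $\Omega$.
\end{theorem}
\begin{proof}
For $f_i\in\Pc\SU$ and $t\in[0,1]$, write
$\phi_i(t)=f_i(t\,\overline0)_0=\sum_nc_{i,n}t^n$. An \emph{expression} is built
from rationals of $[0,1]$ by products, rational convex combinations and
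applications of the $\phi_i$. These operations are implemented by coins,
sequencing, conditionals on coins, and $f_i(P;\underline0)$. So each expression
$E$ gives a term $M_E$ of the stated kind, with
$\sem{M_E}(\vec f)=E\cdot\overline0$.

By Matiyasevich's theorem, unsolvability in $\Nat$ is not recursively enumerable
for finite systems of equations of the forms
\[
n_k=1,\qquad n_k=n_i,\qquad n_k=n_i+n_j,\qquad n_k=n_in_j .
\]
By introducing copies of unknowns, we may divide the indices into \emph{outer}
and \emph{inner} ones, so that in each product $i$ is outer and $j$ is inner.
With the four forms of equations we associate, respectively, the series
\[
\chi(t)=t,\qquad\phi_i(t),\qquad\phi_i(t)\phi_j(t),\qquad\phi_i(\phi_j(t)).
\]
Writing $\chi(t)=\sum_ng_nt^n$, we also associate with the equation the quantity
\[
D=\phi_k(\tfrac14)\chi(1)+\phi_k(1)\chi(\tfrac14)
  -2\phi_k(\tfrac12)\chi(\tfrac12)
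 =\sum_{n,n'}c_{k,n}\,g_{n'}\,(2^{-n}-2^{-n'})^2 .
\]
Let $T=\prod_{j\text{ inner}}\frac12\phi_j(\frac18)$ and
$Y=T\prod_{i\text{ outer}}\frac12\phi_i(\frac T8)$, and consider the inequality
\begin{equation}\label{eq:dioph}
Y^3/4\leq\sum_{\text{equations}}D .
\end{equation}
Moving the negative terms to the left and dividing by a constant, we can write
it as $E\leq E'$ for two expressions. We claim that $M_E\lesssim M_{E'}$ if and
only if the system has no solution.

If $(n_l)$ is a solution, take the definable arguments with $\phi_l(t)=t^{n_l}$.
Every $D$ vanishes and $Y>0$. So~\eqref{eq:dioph} fails, and
$M_E\not\lesssim M_{E'}$.

Suppose that there is no solution. By Lemma~\ref{lem:pointwise} it suffices to
prove~\eqref{eq:dioph} for arbitrary $\vec f$, and we may assume that $Y>0$. For
$l$ inner, let $\omega_l=\max_nc_{l,n}4^{-n}$. For $l$ outer, let
$\omega_l=\max_nc_{l,n}(T/4)^n$. In both cases let $n_l$ attain the maximum.
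Summing a geometric series shows that the factor of $Y$ indexed by $l$ is at
most $\omega_l$. Hence $Y\leq\omega_l$ for all $l$, and $T\leq c_{j,n_j}$ for
inner $j$.

Some equation fails at $(n_l)$, so its right side has a value $n'\neq n_k$. Then
$g_{n'}\geq Y^2$. This is immediate for the first three forms, and for a product
we have
\[
g_{n'}\geq c_{i,n_i}(c_{j,n_j})^{n_i}\geq c_{i,n_i}T^{n_i}\geq\omega_i .
\]
Since $|2^{-n_k}-2^{-n'}|\geq2^{-n_k}/2$, this equation has
$D\geq\omega_kg_{n'}/4\geq Y^3/4$. All the other $D$ are non-negative,
so~\eqref{eq:dioph} holds.
\end{proof}

\section*{Conclusion}

Probabilistic coherence spaces are the universal and inequationally fully
abstract model of an extension of $\pPCF$ by one constant. The least order of
constants is two for inequational full abstraction and three for universality.
Behind universality lies the fact that a single first order type contains every
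PCS as a retract.

The constant $\mathsf H$ depends on a coding, and the programs which use it are
run through their denotations. We have not given it reduction rules. It would be
interesting to find an equivalent primitive with a direct programming meaning.

\end{document}
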